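\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}

\let\P\relax
\DeclareMathOperator\P{\sf P}
\DeclareMathOperator\E{\sf E}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bS}{\mathbf{S}}

\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}
\title{The Computation Capacity of Symmetric Functions in Collocated Broadcast--Superposition Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A wireless sensor network is often asked for a statistic of its measurements, such as a histogram, a median, or an alarm. The superposition of concurrent transmissions can speed up such a computation, but the cut-set bound says little about how large the gain can be. This paper determines, up to constant factors, the worst-case computation capacity of every symmetric function in the collocated linear finite field network over any fixed prime field $\F_p$. Codes may be nonlinear and fully interactive, and sources may be correlated. With $M$ sensors the capacity is of order $1/(1+r\log(eM/r))$, where $r$ is an explicit threshold beyond which the function depends only on the frequencies modulo $p$. For every independent source distribution, computing the arithmetic sum or the histogram is shown to be as hard as collecting all the data, up to a factor that depends only on the channel. Both results follow from a new single-letter converse, which can be stronger than the cut-set bound by a factor of order $M$. In the collocated Gaussian network, by contrast, every symmetric function can be computed at a rate that does not vanish with $M$, and for the majority no rate of larger order is possible.
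\end{abstract}

\section{Introduction}
The purpose of a sensor network is seldom to archive every reading. Its fusion center usually wants a summary: how many sensors detect an event, which reading is the median, or whether at least two sensors raise an alarm. Such summaries are {\it symmetric functions}, as they do not depend on which sensor made which observation. When many instances of a function are needed, the natural figure of merit is the {\it computation capacity}, the largest number of instances that can be delivered reliably per channel use.

Giridhar and Kumar \cite{GK} studied this quantity for $M$ collocated sensors whose concurrent transmissions collide. They found the scaling $\Theta(1/M)$ for {\it type-sensitive} functions, such as the histogram, the median, and the majority, and $\Theta(1/\log M)$ for {\it type-threshold} functions, such as the maximum. Ma, Ishwar, and Gupta \cite{MIG} gave an information-theoretic treatment for independent sources, and Kowshik and Kumar \cite{KK} found optimal strategies for classes of symmetric Boolean functions.

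A wireless medium adds concurrent signals, and the codes of K\"orner and Marton \cite{KM} and Nazer and Gastpar \cite{NG07,NG11} turn this addition into computation. Jeon, Wang, and Gastpar \cite{JWG} used them to compute any symmetric function over a Gaussian channel at a rate of order $1/\log M$. Wang, Jeon, and Gastpar \cite{WJG} then formulated the two interactive models considered here, the collocated linear finite field network and the collocated Gaussian network. For independent sources, they computed type-threshold functions at a non-vanishing rate in the Gaussian network, and in the finite field network when the field order $p$ exceeds $M$. Their converse was the cut-set bound. They asked for a stronger converse and for a treatment of correlated sources, and noted that even the computation of an arithmetic sum over a finite field multiple access channel (MAC) was open.

This paper resolves these questions, up to constant factors, for every fixed field. We attach to each symmetric function an integer $r$, its {\it $p$-threshold}, and prove that its worst-case computation capacity is
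\begin{align}
\Theta\left(\frac{1}{1+r\log(eM/r)}\right)
\end{align}
(Theorem \ref{thm:sym}). Thus superposition over a fixed field gives no order gain over collisions for the histogram, the median, the majority, or even the test ``at least two sensors raise an alarm.'' It does give a gain for the maximum. For sums in an arbitrary abelian group, we determine the capacity within a constant factor for each independent source distribution (Theorem \ref{thm:sum}). For the Gaussian network, we raise the rate for general symmetric functions from order $1/\log M$ to order $1$, and we prove that this is optimal for the majority (Theorem \ref{thm:gauss}). Table \ref{tab} collects the scaling laws.

The main ingredient is a converse (Theorem \ref{thm:main}) built on the fact that $p+1$ copies of a signal add up to one copy in $\F_p$, whereas $p+1$ copies of a measurement do not. We imagine an observer who sees $p+1$ partial sums of the transmit signals, each containing the signal of one chosen sensor. This observer can follow the whole conversation, and ends up learning about the chosen sensor. Yet each partial sum hides that sensor among many others. We show that interaction cannot undo this hiding.

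Several earlier converses are related. Karamchandani, Niesen, and Diggavi \cite{KND} showed that separation is essentially optimal for most pairs of a function and a two-user deterministic MAC, and that the cut-set bound can be far from tight there. The characteristic of the field is known to matter in linear network coding \cite{DFZ,RD}. For $p=2$, parameters like $r$ govern the two-party communication complexity of symmetric XOR functions \cite{ZS}, and the spectral norm and parity decision tree size of symmetric functions \cite{AFH}. Sharp bounds are also known for Hamming weight tests and their direct sums \cite{Sag,HR}. In our setting, these complexity results apply to codes that are linear in the sources. They do not cover $M$ sensors that apply arbitrary functions to long blocks. Our symbol-by-symbol accounting of dependence is in the spirit of the dependence balance bound of Hekstra and Willems \cite{HW}.

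The paper is organized as follows. Section \ref{sec:prob} sets up the problem and defines the $p$-threshold. Section \ref{sec:ach} gives the coding schemes for the finite field network, and Section \ref{sec:conv} gives the converse. Section \ref{sec:cap} combines them. Section \ref{sec:gauss} treats the Gaussian network, and Section \ref{sec:end} lists what remains open.

\begin{table}[t]
\caption{Worst-case computation capacity as the number of sensors grows}
\label{tab}
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & Collision \cite{GK} & Finite field, $p$ fixed & Gaussian, $P$ fixed\\
\hline
Type, median, majority & $\Theta(1/M)$ & $\Theta(1/M)$ (Thm.~\ref{thm:sym}) & $\Theta(1)$ (Thm.~\ref{thm:gauss})\\
\hline
$\mathbf{1}_{\{b_1\ge\theta\}}$, $\theta\ge2$ fixed & $\Theta(1/\log M)$ & $\Theta(1/\log M)$ (Thm.~\ref{thm:sym}) & $\Omega(1)$ (\cite{WJG}, Thm.~\ref{thm:gauss})\\
\hline
Maximum & $\Theta(1/\log M)$ & $\Theta(1)$ (Thm.~\ref{thm:sym}) & $\Omega(1)$ (\cite{WJG}, Thm.~\ref{thm:gauss})\\
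\hline
\end{tabular}
\end{table}

{\it Notation:} The number $p$ is prime, and $\oplus$ is addition in $\F_p$ or in a vector space over it. Logarithms have base two, $h_2$ is the binary entropy function, and $[a:b]=\{a,\dots,b\}$. The unit vector with a one in position $\ell$ is $\mathbf{e}_\ell$. A bold random variable, such as $\bS_m$, is the block of $k$ instances of the corresponding plain one. We write $W^t$ for $(W[1],\dots,W[t])$ and read $r\log(eM/r)$ as $0$ when $r=0$. We will use the standard fact that a nonnegative integer random variable with mean $\mu$ has entropy at most $\log(e(1+\mu))$.

\section{Problem Statement}\label{sec:prob}
There are $M\ge2$ sensors and a fusion center, which is node $0$. The models are those of \cite{WJG}, except that we also admit correlated sources.

\begin{definition}[Sources]
Sensor $m$ holds $\bS_m=(S_m[1],\dots,S_m[k])\in[0:q-1]^k$. The tuples $(S_1[j],\dots,S_M[j])$, $j\in[1:k]$, are i.i.d.\ with a known joint probability mass function (PMF). The sources are called {\it independent} if this PMF is a product.
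\end{definition}

\begin{definition}[Collocated Linear Finite Field Network]
In each time slot, sensor $m$ sends $X_m\in\F_p$. Node $i\in[0:M]$ receives the output of a discrete memoryless channel $p_{Y|W}$ whose input is $\bigoplus_{m\ne i}X_m$. The channels of different nodes act independently. We write $I_0$ for $I(W;Y)$ under a uniform input and assume that $I_0>0$.
\end{definition}

\begin{definition}[Collocated Gaussian Network]
In each time slot, sensor $m$ sends $X_m\in\mathbb{R}$, and node $i$ receives $Y_i=\sum_{m\neq i}X_m+G_i$. The noise variables $G_i$ are i.i.d.\ $\mathcal{N}(0,1)$. Every sensor obeys $\sum_{t=1}^nX_m[t]^2\le nP$ over a block of $n$ slots.
\end{definition}

\begin{definition}[Computation Capacity]
Let $f:[0:q-1]^M\to\Lambda$ and $F=f(S_1,\dots,S_M)$. In a $(k,n)$ code, $X_m[t]$ is an arbitrary function of $(\bS_m,Y_m^{t-1})$, and the fusion center forms an estimate $\hat{\mathbf{F}}$ from $Y_0^n$. A rate $R$ is achievable if there are codes with $k/n\to R$ and $\P_e:=\P(\hat{\mathbf{F}}\ne\mathbf{F})\to0$ as $k\to\infty$. The {\it computation capacity} $C$ is the supremum of the achievable rates. The {\it worst-case computation capacity} $C_{\min}(f)$ is the infimum of $C$ over all joint PMFs of the sources.
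\end{definition}

The {\it type} of a sequence is the vector $b=(b_0,\dots,b_{q-1})$, where $b_\ell$ counts the occurrences of $\ell$. A symmetric function depends only on the type, and we then write it as $f(b)$.

\begin{definition}[$p$-Threshold]
A {\it $p$-jump} of a symmetric function $f$ is a triple $(c,\ell,\ell')$, where $c$ is the type of a sequence of length $M-p$, such that
\begin{align}
f(c+p\,\mathbf{e}_\ell)\ne f(c+p\,\mathbf{e}_{\ell'}).
\end{align}
The {\it $p$-threshold} $r_p(f)$ is the largest value of $\min\{c_\ell,c_{\ell'}\}$ over all $p$-jumps. It is $0$ if there is none.
\end{definition}

Here are some examples, with $p$ and $q$ fixed and $M$ large.
\begin{enumerate}
\item The maximum, the minimum, the number of distinct elements, and the sum modulo $p$ have $r_p=0$.
\item For binary sources, $\mathbf{1}_{\{b_1\ge\theta\}}$ has $r_p=\theta-1$ when $1\le\theta\le(M-p)/2$.
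\item A type-threshold function depends only on the clipped frequencies $\min\{b_\ell,\theta_\ell\}$ for fixed $\theta_\ell$. It has $r_p\le\max_\ell\theta_\ell$.
\item The type, the arithmetic sum, the median, and the binary {\it majority} $\mathbf{1}_{\{b_1>M/2\}}$ have $r_p=\Theta(M)$. So does the sum modulo any fixed integer other than $1$ and $p$.
\end{enumerate}

\section{Multi-Round Linear Computation}\label{sec:ach}
The schemes in this section are built from the linear computation codes of \cite{KM,NG07}, used over several rounds as in \cite{WJG}. We include a short proof of the form that we need.

\begin{lemma}[K\"orner and Marton; Nazer and Gastpar]\label{lem:lin}
Let $\Omega$ be a finite random variable independent of the sources. For $i\in[1:J]$, let
\begin{align}
V_i=\bigoplus_{m=1}^M\phi_{m,i}(S_m,\Omega,V_1,\dots,V_{i-1}),
\end{align}
where $\phi_{1,i},\dots,\phi_{M,i}$ take values in a common finite vector space over $\F_p$. If $F$ is a function of $(\Omega,V_1,\dots,V_J)$, then in the finite field network
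\begin{align}
C\ge\frac{I_0}{H(V_1,\dots,V_J|\Omega)}.
\end{align}
\end{lemma}
\begin{IEEEproof}
Give all nodes the same $k$ i.i.d.\ copies of $\Omega$. In round $i$, every sensor multiplies its $k$ summands by a common uniformly random matrix with $\lceil k(H(V_i|\Omega,V_1,\dots,V_{i-1})+\epsilon)/\log p\rceil$ rows. The sum of these syndromes is the syndrome of $\mathbf{V}_i$. With high probability it singles out $\mathbf{V}_i$ among the conditionally typical sequences.

The sensors encode their syndromes with a common random linear code and add independent uniform dithers. The channel input of each node is then a codeword of a random coset code, carrying the sum of the other sensors' syndromes. The codewords are uniform and pairwise independent, so this sum can be decoded at any rate below $I_0$. A sensor then adds its own syndrome. Summing the lengths of the rounds, and fixing a good realization of the shared randomness, proves the claim.
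\end{IEEEproof}

Lemma \ref{lem:lin} also lets a single sensor announce any value, since the other summands may be zero.

\subsection{Sums in an Abelian Group}
Identify the source alphabet with a subset of an abelian group $\Gamma$, and let $T=\sum_mS_m\in\Gamma$. The choice $\Gamma=\mathbb{Z}$ gives the arithmetic sum. The choice $\Gamma=\mathbb{Z}^q$, with $\ell$ identified with $\mathbf{e}_\ell$, gives the type. Write $pS_m$ for the sum of $p$ copies of $S_m$, and define
\begin{align}
K_\Gamma:=H(T)+\sum_{m=1}^MH(pS_m).
\end{align}

\begin{proposition}\label{prop:sum}
In the finite field network, the function $T$ has $C\ge I_0/K_\Gamma$.
\end{proposition}
\begin{IEEEproof}
First, each sensor announces $pS_m$. For every possible value $v$, fix $\rho(v)\in\Gamma$ with $p\rho(v)=v$. The elements $S_m-\rho(pS_m)$ are annihilated by $p$, so their possible values generate a finite vector space over $\F_p$. The last round conveys their sum $T-\sum_m\rho(pS_m)$. All rounds together determine $T$ and have entropy at most $K_\Gamma$.
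\end{IEEEproof}

\subsection{Symmetric Functions}
\begin{proposition}\label{prop:sym}
Let $f$ be symmetric and $r=r_p(f)$. In the finite field network, for every joint PMF of the sources,
\begin{align}
C\ge\frac{I_0}{q\left(2r\log(eM/r)+3\log p+4\right)}.
\end{align}
\end{proposition}
\begin{IEEEproof}
We first show that $f(b)$ is determined by the numbers $b_\ell\bmod p$ and $\min\{b_\ell,r+1\}$, $\ell\in[0:q-1]$. Suppose that $b\ne b'$ agree in all of them. Choose $\ell,\ell'$ with $b_\ell>b'_\ell$ and $b_{\ell'}<b'_{\ell'}$. These four frequencies exceed $r$, and $b_\ell\ge b'_\ell+p$. Hence $c=b-p\,\mathbf{e}_\ell$ has $\min\{c_\ell,c_{\ell'}\}>r$, and so $f(b)=f(c+p\,\mathbf{e}_{\ell'})$. The type $c+p\,\mathbf{e}_{\ell'}$ has the same residues and clipped frequencies as $b'$ and is closer to it. Induction gives $f(b)=f(b')$.

Now fix $\ell$ and let $x=(\mathbf{1}_{\{S_m=\ell\}})_{m\in[1:M]}\in\F_p^M$. The nodes proceed as follows.
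\begin{enumerate}
\item They compute $\bigoplus_mx_m=b_\ell\bmod p$. This has entropy at most $\log p$.
\item Let $\nu\le(eM/r)^r$ be the number of zero--one vectors of weight at most $r$, with $\nu=1$ if $r=0$. By the union bound, some matrix $A$ with $\lceil2\log_p\nu\rceil$ rows is injective on them. The nodes compute $Ax$, which has entropy at most $2r\log(eM/r)+\log p$. If none of these vectors has this syndrome, then $b_\ell>r$ and the nodes stop. Otherwise let $\hat x$ be the unique one that does. Then $b_\ell\le r$ if and only if $x=\hat x$.
\item They compute the inner products of $x-\hat x$ with independent uniform vectors taken from $\Omega$, stopping at the first nonzero value. If the first $J_0$ values are all zero, every sensor announces $x_m-\hat x_m$. In either case the nodes learn whether $x=\hat x$.
\end{enumerate}
It remains to bound the entropy of the third step. One bit tells whether $x=\hat x$, in which case all outputs are zero. Otherwise the inner products are i.i.d.\ uniform. The stopping time then has entropy at most $2$, the last value at most $\log p$, and the announcements at most $p^{-J_0}M\log p$, which is below $1$ for large $J_0$. The third step thus contributes at most $4+\log p$. Summing over the three steps and over $\ell$, and applying Lemma \ref{lem:lin}, completes the proof.
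\end{IEEEproof}

\section{Upper Bound for Finite Field Networks}\label{sec:conv}
We begin by removing the noise. Each channel output can be written as a function of the channel input and of a noise variable independent of the sources. Given a code, fix a realization of all noise variables for which the conditional error probability is at most $\P_e$, and let
\begin{align}
W[t]:=\bigoplus_{m=1}^MX_m[t].
\end{align}
The output $Y_m[t]$ is now a function of $W[t]$ and $X_m[t]$. By induction on $t$, there are deterministic maps $g_{m,t}$ such that
\begin{align}\label{eq:det}
X_m[t]=g_{m,t}(\bS_m,W^{t-1}),
\end{align}
and $\hat{\mathbf{F}}$ is a function of $W^n$. All converses for the finite field network are proved for codes of this form. In particular, Fano's inequality shows that every achievable rate $R>0$ satisfies
\begin{align}\label{eq:cut}
H(F)\le\frac{\log p}{R}.
\end{align}

The next theorem is the main tool of the paper. On a first reading, one may take $N=M$ and let $\Xi$, $D$, and $Z_m$ be constants.

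\begin{theorem}\label{thm:main}
Identify the source alphabet with a subset of an abelian group, and let $N\le M$. Let $S_1,\dots,S_N$ and a finite auxiliary random variable $\Xi$ be mutually independent. Put
\begin{align}
T=\sum_{m=1}^NS_m,\qquad U_m=T+pS_m,\quad m\in[1:N].
\end{align}
Assume that
\begin{enumerate}
\item $D=\psi(T,\Xi)$ for some map $\psi$, and $S_{N+1},\dots,S_M$ are functions of $D$;
\item for each $m\in[1:N]$, $Z_m$ is a function of $(S_m,\Xi)$, and $D$ is a function of $(U_m,Z_m)$.
\end{enumerate}
Then, for any function $f$, every rate $R>0$ achievable in the finite field network satisfies
\begin{align}\label{eq:main}
\sum_{m=1}^NI(S_m;U_m,F\,|\,Z_m)\le(p+1)^2\left(\frac{2\log p}{R}+H(T)+H(D)\right).
\end{align}
\end{theorem}

To prove it, we describe what the imagined observer sees. For $\mathcal{B}\subseteq[1:N]$, define
\begin{align}
L_{\mathcal{B}}[0]=\sum_{j\in\mathcal{B}}\bS_j,\qquad L_{\mathcal{B}}[t]=\bigoplus_{j\in\mathcal{B}}X_j[t],\quad t\in[1:n],
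\end{align}
and let $L_{\mathcal{B}}=(L_{\mathcal{B}}[0],\dots,L_{\mathcal{B}}[n])$. Fix $m\in[1:N]$ and a partition of $[1:N]\backslash\{m\}$ into $p+1$ possibly empty groups $\mathcal{A}_0,\dots,\mathcal{A}_p$. Put $\mathcal{B}_i=\mathcal{A}_i\cup\{m\}$. Sensor $m$ is counted $p+1$ times, and therefore
\begin{align}\label{eq:key}
\sum_{i=0}^pL_{\mathcal{B}_i}[0]=\mathbf{U}_m,\qquad\bigoplus_{i=0}^pL_{\mathcal{B}_i}[t]=\bigoplus_{j=1}^NX_j[t].
\end{align}
The first identity, together with $\mathbf{Z}_m$, gives $\mathbf{D}$ and hence the sources of the sensors $j>N$. By \eqref{eq:det}, the second identity then gives $W[1],W[2],\dots$ in turn. We record this as follows:
\begin{align}\label{eq:follow}
\mathbf{Z}_m\text{ and }\left(L_{\mathcal{B}_i}[u]:i\in[0:p],\,u\in[0:t]\right)\text{ determine }\mathbf{U}_m,\ \mathbf{D},\text{ and }W^t.
\end{align}

Interaction makes the $p+1$ sequences $L_{\mathcal{B}_i}$ dependent, even given $\bS_m$. The following lemma shows that the information they carry about $\bS_m$ is nevertheless subadditive, provided that each is credited with the public conversation.

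\begin{lemma}\label{lem:sub}
Let $O_{\mathcal{B}}=(L_{\mathcal{B}},\mathbf{D},W^n)$. Then
\begin{align}\label{eq:sub}
I(\bS_m;L_{\mathcal{B}_0},\dots,L_{\mathcal{B}_p}\,|\,\mathbf{Z}_m)\le\sum_{i=0}^pI(\bS_m;O_{\mathcal{B}_i}).
\end{align}
\end{lemma}
\begin{IEEEproof}
The proof is in Appendix A.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:follow} and Fano's inequality, the left side of \eqref{eq:sub} is at least
\begin{align}\label{eq:fano}
I(\bS_m;\mathbf{U}_m,\hat{\mathbf{F}}\,|\,\mathbf{Z}_m)\ge kI(S_m;U_m,F\,|\,Z_m)-1-k\P_e\log|\Lambda|.
\end{align}
This holds for every partition, so we may average over partitions. Place each $j\in[1:N]\backslash\{m\}$ in a uniformly chosen group, independently. Let $\pi$ be the law of a random subset of $[1:N]$ that contains each element independently with probability $1/(p+1)$. Each $\mathcal{B}_i$ has the law $\pi$ conditioned on containing $m$. The right side of \eqref{eq:sub} therefore has mean
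\begin{align}
(p+1)^2\sum_{\mathcal{B}\ni m}\pi(\mathcal{B})\,I(\bS_m;O_{\mathcal{B}}).
\end{align}
We now sum over $m$. For every fixed $\mathcal{B}$,
\begin{align}
\sum_{m\in\mathcal{B}}I(\bS_m;O_{\mathcal{B}})\overset{(a)}{\le}H(O_{\mathcal{B}})\overset{(b)}{\le}2n\log p+kH(T)+kH(D).
\end{align}
Here $(a)$ holds because $\bS_1,\dots,\bS_N$ are independent. Step $(b)$ holds because adding independent terms to $\sum_{j\in\mathcal{B}}S_j$ cannot decrease its entropy. Combining this with \eqref{eq:fano}, dividing by $k$, and letting $k\to\infty$ gives \eqref{eq:main}.
\end{IEEEproof}

\begin{remark}
Since we worked with \eqref{eq:det}, the bound remains valid if all nodes receive the sum $W[t]$ without noise. It thus covers the linear finite field MAC, with or without feedback.
\end{remark}

\section{Computation Capacity of Finite Field Networks}\label{sec:cap}
\subsection{Sums in an Abelian Group}
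\begin{theorem}\label{thm:sum}
Let the sources be independent and take values in an abelian group $\Gamma$. In the finite field network, the computation capacity of $T=\sum_mS_m$ satisfies
\begin{align}
\frac{I_0}{K_\Gamma}\le C\le\frac{4(p+1)^2\log p}{K_\Gamma}.
\end{align}
\end{theorem}
\begin{IEEEproof}
The lower bound is Proposition \ref{prop:sum}. For the upper bound, apply Theorem \ref{thm:main} with $N=M$, $F=T$, and constant $\Xi,D,Z_m$. Since $U_m-T=pS_m$, we have $I(S_m;U_m,T)\ge H(pS_m)$. Using \eqref{eq:cut} twice,
\begin{align}
K_\Gamma\le(p+1)^2\left(\frac{2\log p}{R}+H(T)\right)+H(T)\le\frac{4(p+1)^2\log p}{R}.
\end{align}
\end{IEEEproof}

In $\mathbb{Z}$ and $\mathbb{Z}^q$, the element $pS_m$ determines $S_m$. Comparing with the scheme in which every sensor announces its source, we obtain the following.

\begin{corollary}\label{cor:type}
For independent sources, the arithmetic sum and the type both satisfy
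\begin{align}
\frac{I_0}{H(S_1,\dots,S_M)}\le C\le\frac{4(p+1)^2\log p}{H(S_1,\dots,S_M)}.
\end{align}
\end{corollary}

\begin{example}
Let $p=2$, and let the sources be independent uniform bits. The parity has $K_\Gamma=1$ and capacity $\Theta(1)$. The sums modulo $3$ and modulo $4$ have $K_\Gamma\ge M$ and capacity $\Theta(1/M)$. The cut-set bound of \cite{WJG} is at least $I_0/H(F)$, so it does not tell these three functions apart.
\end{example}

\subsection{Symmetric Functions}
\begin{theorem}\label{thm:sym}
There are constants $\gamma_1,\gamma_2>0$, depending only on $p$ and $q$, with the following property. In the finite field network, every non-constant symmetric function $f$ with $r=r_p(f)$ satisfies
\begin{align}
\frac{\gamma_1I_0}{1+r\log(eM/r)}\le C_{\min}(f)\le\frac{\gamma_2}{1+r\log(eM/r)}.
\end{align}
\end{theorem}
\begin{IEEEproof}
The lower bound is Proposition \ref{prop:sym}. Since $f$ is not constant, some source distribution has $H(F)=1$, and \eqref{eq:cut} gives $C_{\min}(f)\le\log p$. This settles the case $r=0$, so assume $r\ge1$.

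{\it Reduction to bits.} Take a $p$-jump $(c,\ell,\ell')$ with $\min\{c_\ell,c_{\ell'}\}=r$, and let $\ell^*$ be a most frequent symbol of $c$. We may assume that $\ell'=\ell^*$. Indeed, if $\ell^*\notin\{\ell,\ell'\}$, then one of $(c,\ell,\ell^*)$ and $(c,\ell',\ell^*)$ is a $p$-jump. Its smaller frequency is at least $r$, and hence equals $r$. Rename the symbols so that $\ell=1$ and $\ell'=0$. Then
\begin{align}
c_1=r,\qquad N:=c_0\ge\max\{r,(M-p)/q\}.
\end{align}
For each symbol $\ell\ge2$, give $c_\ell$ sensors the constant value $\ell$. The remaining $N+r+p$ sensors will hold bits. On such inputs $f$ equals a function $g$ of the number of ones, and
\begin{align}\label{eq:jump}
g(r)\ne g(r+p).
\end{align}

{\it The source distribution.} Let $S_1,\dots,S_N\in\mathbb{Z}$ be i.i.d.\ Bernoulli$(\beta)$ with $\beta=r/(4N)\le1/4$. Let $\Xi$ be an independent uniform bit, and put
\begin{align}
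D=T-p\,\Xi,\qquad Z_m=S_m+\Xi.
\end{align}
Among the other $r+p$ sensors that hold bits, let the first $\max\{r-D,0\}$ hold a one and the rest a zero. This is possible because $D\ge-p$. As $D=U_m-pZ_m$, the hypotheses of Theorem \ref{thm:main} hold. Whenever $D\le r$, the total number of ones is $T+r-D=r+p\,\Xi$, so $F$ reveals $\Xi$ by \eqref{eq:jump}.

{\it Evaluation of the bound.} The event $\{Z_m=1\}$ has probability $1/2$, and conditioned on it $S_m$ is Bernoulli$(\beta)$. Given $(U_m,F,Z_m)$, we know $D$, and we know $S_m=Z_m-\Xi$ whenever $D\le r$. Hence
\begin{align}
H(S_m|U_m,F,Z_m=1)\le h_2\left(\P(S_m=1,D>r\,|\,Z_m=1)\right).
\end{align}
If $S_m=Z_m=1$, then $\Xi=0$, and $D>r$ means that the other $N-1$ variables sum to at least $r$. By Markov's inequality this has probability at most $N\beta/r=1/4$. The last display is therefore at most $h_2(\beta/2)$. By the concavity of $h_2$,
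\begin{align}
I(S_m;U_m,F\,|\,Z_m)\ge\frac{h_2(\beta)-h_2(\beta/2)}{2}\ge\frac{\beta}{4}\log\frac{1-\beta}{\beta}\ge\frac{\beta}{4}\log\frac{3N}{r}.
\end{align}
Let $x=r\log(3N/r)$, and note that $x\ge r$. Then $H(T)\le\log(e(1+x))$ and $H(D)\le H(T)+1$, so \eqref{eq:main} yields
\begin{align}
\frac{x}{16}\le(p+1)^2\left(\frac{2\log p}{R}+2\log(e(1+x))+1\right).
\end{align}
If $x$ exceeds a suitable constant depending only on $p$, this gives $R\le64(p+1)^2(\log p)/x$. For smaller $x$ we use $C_{\min}(f)\le\log p$. In both cases $C_{\min}(f)\le\gamma/(1+x)$, with $\gamma$ depending only on $p$. Finally, $M\le(p+q)N$ implies $r\log(eM/r)\le(1+\log(p+q))\,x$.
\end{IEEEproof}

\subsection{Scaling Laws for Independent Sources}
The sources used in the last proof are correlated, while those of \cite{WJG} are independent. Theorem \ref{thm:sum} already shows that sums are hard without correlation. The same is true for type-threshold functions and, up to a polylogarithmic factor, for the majority.

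\begin{proposition}\label{prop:ind}
Consider the finite field network with $p$ and $q$ fixed and $M\to\infty$.
\begin{enumerate}
\item If $f$ is symmetric and $1\le r_p(f)\le r_0$ for a fixed $r_0$, then some independent sources have $C=O(1/\log M)$.
\item The majority of independent uniform bits has $C=O((\log M)^{p-1}/M)$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
For part 1, make the reduction that led to \eqref{eq:jump}. Let all $N'=N+r+p\ge M/q$ remaining sensors be i.i.d.\ Bernoulli$(1/N')$, and apply Theorem \ref{thm:main} to them with constant $\Xi,D,Z_m$. The event $\{U_m=r+p\}$ occurs in exactly two ways:
\begin{align}
(S_m,T-S_m)=(1,r-1)\qquad\text{or}\qquad(S_m,T-S_m)=(0,r+p).
\end{align}
In the first case $F=g(r)$, and in the second $F=g(r+p)$. So $F$ reveals $S_m$ on this event. Since $T-S_m$ converges in law to a Poisson variable with mean one, the two cases have probabilities $\Theta(1/N')$ and $\Theta(1)$. Hence
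\begin{align}
I(S_m;U_m,F)\ge\P(U_m=r+p)\,H(S_m|U_m=r+p)=\Theta\left(\frac{\log N'}{N'}\right).
\end{align}
The left side of \eqref{eq:main} is thus $\Omega(\log M)$, while $H(T)\le\log(2e)$. This proves part 1. The proof of part 2 is in Appendix B.
\end{IEEEproof}

Together with Proposition \ref{prop:sym}, this splits the non-constant type-threshold functions into two classes. Their worst-case capacity is $\Theta(1)$ if $r_p=0$ and $\Theta(1/\log M)$ otherwise, whether or not correlated sources are admitted. In particular, the non-vanishing rate obtained in \cite{WJG} for all type-threshold functions when $p>M$ cannot be had over any fixed field.

\section{Computation in Collocated Gaussian Networks}\label{sec:gauss}
Real addition has no carries to lose, and the type becomes much easier. The scheme below sends the frequencies uncoded and then corrects the residual error with a linear code, in the manner of the systematic computation codes of \cite{NG07}. For the second phase we use compute-and-forward, in the following form \cite[Theorem 4]{NG11}. Let $p'$ be a prime that grows with the block length $n$ so that $n/p'\to0$. Then the fusion center can reliably decode the sum of $M$ independent uniform messages in $\F_{p'}^d$ whenever $(d\log p')/n$ stays below a constant smaller than $\frac12\log(\frac1M+P)$.

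\begin{theorem}\label{thm:gauss}
Consider the Gaussian network with $P>0$ fixed. Let $\eta$ be the entropy of an $\mathcal{N}(0,1/P)$ variable rounded to the nearest integer.
\begin{enumerate}
\item For every $M$, every symmetric function, and every joint PMF of the sources,
\begin{align}
C\ge\frac{1}{(q-1)\left(1+\eta\max\{1,4/P\}\right)}.
\end{align}
\item The majority of independent uniform bits has $C\le5+o(1)$ as $M\to\infty$.
\end{enumerate}
Consequently, the type, the median, and the majority have worst-case computation capacity $\Theta(1)$.
\end{theorem}
\begin{IEEEproof}
It suffices to convey $b_\ell$ for each $\ell\in[1:q-1]$. In $k$ slots, sensor $m$ sends $\sqrt{P}\,\mathbf{1}_{\{S_m[j]=\ell\}}$, $j\in[1:k]$. The fusion center scales and rounds what it receives. Its estimates differ from the $k$ frequencies by an i.i.d.\ integer sequence of entropy $\eta$ per symbol.

Take for $p'$ the least prime above $k^2$, so that $p'>M$ for large $k$. Every sensor multiplies its indicator sequence by a common random matrix over $\F_{p'}$ with $\lceil k(\eta+\epsilon)/\log p'\rceil$ rows. Shared uniform pads make these messages independent and uniform. The sensors convey the sum of the messages by compute-and-forward, using power $4$ during a fraction $\min\{1,P/4\}$ of the slots and remaining silent otherwise. This carries $\min\{1,P/4\}$ bits per slot. The fusion center now has the syndrome of its error sequence. With high probability this identifies the error modulo $p'$ among the typical sequences, and hence gives the frequencies. Counting slots and fixing the shared randomness proves part 1. The proof of part 2 is in Appendix B.
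\end{IEEEproof}

\begin{remark}
For the majority, the cut-set bound of \cite{WJG} is at least $\frac12\log(1+MP)$. Part 2 shows that it is loose by a factor of order $\log M$.
\end{remark}

\section{Concluding Remarks}\label{sec:end}
Over a fixed finite field, a single integer determines the worst-case computation capacity of a symmetric function up to constant factors. Residues modulo $p$ and tests for presence cost a constant number of channel uses. Any further counting, up to a threshold $r$, costs as much as naming $r$ sensors. Over the reals, every symmetric function costs a bounded number of channel uses.

Several questions are left open. The constants in Theorems \ref{thm:sum} and \ref{thm:sym} are not sharp, and we have not determined the capacity when $p$ grows with $M$, although Corollary \ref{cor:type} still applies there. When $r_p(f)$ grows with $M$, we do not know whether independent sources are always as hard as correlated ones. They are for sums, and they are within a polylogarithmic factor for the majority. Finally, Theorem \ref{thm:gauss} settles the hardest symmetric functions in the Gaussian network, but it does not classify all of them.

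\section*{Appendix A\\ Subadditivity of the Observed Information}
\begin{IEEEproof}[Proof of Lemma \ref{lem:sub}]
Order the symbols $L_{\mathcal{B}_i}[t]$ first by $t\in[0:n]$ and then by $i\in[0:p]$. Let $E_{i,t}$ consist of $\mathbf{Z}_m$ and all symbols that precede $L_{\mathcal{B}_i}[t]$. Let $Q_{i,0}$ be a constant, and for $t\ge1$ let
\begin{align}
Q_{i,t}=\left(L_{\mathcal{B}_i}[0],\dots,L_{\mathcal{B}_i}[t-1],\mathbf{D},W^{t-1}\right).
\end{align}
By \eqref{eq:follow}, $Q_{i,t}$ is a function of $E_{i,t}$. We claim that
\begin{align}\label{eq:markov}
E_{i,t}\leftrightarrow(\bS_m,Q_{i,t})\leftrightarrow L_{\mathcal{B}_i}[t]
\end{align}
is a Markov chain.

Split the underlying randomness into the two independent parts
\begin{align}
\mathsf{A}=(\bS_j:j\in\mathcal{A}_i),\qquad\mathsf{B}=\left(\boldsymbol{\Xi},(\bS_j:j\in[1:N]\backslash\mathcal{A}_i)\right).
\end{align}
Note that $\bS_m$ belongs to $\mathsf{B}$. For $t=0$, given $\bS_m$, the symbol $L_{\mathcal{B}_i}[0]$ is a function of $\mathsf{A}$ and $E_{i,0}$ is a function of $\mathsf{B}$. This gives \eqref{eq:markov}.

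For $t\ge1$, consider an event of positive probability of the form
\begin{align}
\mathcal{E}=\left\{\bS_m=\mathbf{s}_m,\ Q_{i,t}=(\lambda[0],\dots,\lambda[t-1],\mathbf{d},w^{t-1})\right\}.
\end{align}
For $j>N$, let $\mathbf{s}_j$ be the source block determined by $\mathbf{d}$. For $u\in[1:t]$, define
\begin{align}
\tilde X_j[u]=\begin{cases}g_{j,u}(\mathbf{s}_j,w^{u-1}),&j=m\text{ or }j>N,\\ g_{j,u}(\bS_j,w^{u-1}),&\text{otherwise.}\end{cases}
\end{align}
Then $\mathcal{E}=\mathcal{E}_{\mathsf{A}}\cap\mathcal{E}_{\mathsf{B}}$, where $\mathcal{E}_{\mathsf{A}}$ is the event
\begin{align}
\mathbf{s}_m+\sum_{j\in\mathcal{A}_i}\bS_j=\lambda[0],\qquad\bigoplus_{j\in\mathcal{B}_i}\tilde X_j[u]=\lambda[u]\quad(1\le u<t),
\end{align}
and $\mathcal{E}_{\mathsf{B}}$ is the event
\begin{gather}
\bS_m=\mathbf{s}_m,\qquad\psi\Big(\lambda[0]+\sum_{j\in[1:N]\backslash\mathcal{B}_i}\bS_j,\ \boldsymbol{\Xi}\Big)=\mathbf{d},\\
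\lambda[u]\oplus\bigoplus_{j\in[1:M]\backslash\mathcal{B}_i}\tilde X_j[u]=w[u]\quad(1\le u<t).
\end{gather}
Indeed, $\mathcal{E}$ implies both events by \eqref{eq:det}. Conversely, the two events give $\mathbf{D}=\mathbf{d}$. Induction on $u$ then gives $X_j[u]=\tilde X_j[u]$ for all $j$ and $W[u]=w[u]$, for every $u<t$.

The event $\mathcal{E}_{\mathsf{A}}$ depends only on $\mathsf{A}$, and $\mathcal{E}_{\mathsf{B}}$ only on $\mathsf{B}$. Hence $\mathsf{A}$ and $\mathsf{B}$ remain independent given $\mathcal{E}$. On $\mathcal{E}$ we have $X_j[u]=\tilde X_j[u]$ for all $u\le t$, so $L_{\mathcal{B}_i}[t]$ is a function of $\mathsf{A}$. On the other hand, $E_{i,t}$ consists of the constants $\lambda[u]$, of $\mathbf{Z}_m$, and of symbols $L_{\mathcal{B}_{i'}}[u]$ with $i'\ne i$ and $u\le t$. On $\mathcal{E}$ all of these are functions of $\mathsf{B}$. This proves \eqref{eq:markov}.

It follows that
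\begin{align}
I(\bS_m;L_{\mathcal{B}_i}[t]\,|\,E_{i,t})&\overset{(a)}{=}H(L_{\mathcal{B}_i}[t]\,|\,E_{i,t})-H(L_{\mathcal{B}_i}[t]\,|\,\bS_m,Q_{i,t})\\
&\overset{(b)}{\le}I(\bS_m;L_{\mathcal{B}_i}[t]\,|\,Q_{i,t}),\label{eq:term}
\end{align}
where $(a)$ uses \eqref{eq:markov}, and both steps use that $E_{i,t}$ determines $Q_{i,t}$. By the chain rule, the left sides sum over $(i,t)$ to the left side of \eqref{eq:sub}. For fixed $i$, expand $I(\bS_m;O_{\mathcal{B}_i})$ by the chain rule in the order
\begin{align}
L_{\mathcal{B}_i}[0],\ \mathbf{D},\ L_{\mathcal{B}_i}[1],\ W[1],\ L_{\mathcal{B}_i}[2],\ W[2],\ \dots
\end{align}
The terms \eqref{eq:term}, $t\in[0:n]$, all appear in this expansion, and the other terms are nonnegative.
\end{IEEEproof}

\section*{Appendix B\\ Upper Bounds for the Majority of Independent Bits}
In this appendix the sources are independent uniform bits, and $f$ is the majority. For a set $\mathcal{B}$ of sensors, write $T_{\mathcal{B}}[j]=\sum_{m\in\mathcal{B}}S_m[j]$. Both bounds rest on the following lemma, which uses the cut-and-paste property familiar from communication complexity \cite{BJKS}.

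\begin{lemma}\label{lem:hybrid}
Let $\mathcal{B}_1,\dots,\mathcal{B}_J$ partition $[1:M]$. Let $\Theta$ be a random variable that determines $\hat{\mathbf{F}}$, and given which the source blocks of the $J$ sets are independent. Let $\bS'$ be a conditionally independent copy of the sources given $\Theta$, and put $\Delta_{\mathcal{B}}[j]=T_{\mathcal{B}}[j]-T'_{\mathcal{B}}[j]$. Then, for every $j\in[1:k]$,
\begin{align}
\sum_{i=1}^J\E|\Delta_{\mathcal{B}_i}[j]|\le\sqrt{M}+2^JM\P_e.
\end{align}
\end{lemma}
\begin{IEEEproof}
Form $2^J$ hybrids by choosing, for each set, either the original sources or the copy. Each hybrid has the same joint law with $\Theta$ as the original sources. Except with probability $2^J\P_e$, all hybrids therefore have the majority $\hat F[j]$ in position $j$.

Let $T$ and $T'$ be the numbers of ones in position $j$ of the original and of the copy. The largest and smallest numbers of ones among the hybrids are $\frac12(T+T')\pm\frac12\sum_i|\Delta_{\mathcal{B}_i}[j]|$. If they have the same majority, then
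\begin{align}
\sum_i|\Delta_{\mathcal{B}_i}[j]|\le|T-M/2|+|T'-M/2|.
\end{align}
The right side has mean at most $\sqrt{M}$. On the exceptional event, the left side is at most $M$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:gauss}, part 2]
Let $\nu=\lfloor\sqrt M\rfloor$. Partition the sensors into $\nu$ sets of size $\nu$ and one possibly empty remainder. In each slot, write $G_i=\bar G+\tilde G_i$, where $\bar G$ is the average of $G_0,\dots,G_M$. The variable $\bar G$ is $\mathcal{N}(0,1/(M+1))$ and is independent of $\tilde G=(\tilde G_0,\dots,\tilde G_M)$. We may therefore write $\bar G=\sum_{\mathcal{B}}G_{\mathcal{B}}$, with one independent $\mathcal{N}(0,\sigma^2)$ term for each of the $\nu+1$ sets, where $\sigma^{-2}=(M+1)(\nu+1)$. Put
\begin{align}
Y_{\mathcal{B}}[t]=\sum_{m\in\mathcal{B}}X_m[t]+G_{\mathcal{B}}[t],
\end{align}
and let $\Theta$ consist of $\tilde G^n$ and all the sequences $Y_{\mathcal{B}}^n$.

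We have $Y_m=\sum_{\mathcal{B}}Y_{\mathcal{B}}-X_m+\tilde G_m$ and $Y_0=\sum_{\mathcal{B}}Y_{\mathcal{B}}+\tilde G_0$. Hence $\Theta$ determines $\hat{\mathbf{F}}$, and $X_m[t]$ is a function of $\bS_m$, $\tilde G^n$, and the sequences $Y_{\mathcal{B}}^{t-1}$. Given $\tilde G^n$ and the sources, the density of the sequences $Y_{\mathcal{B}}^n$ is thus a product with one factor for each set, and each factor involves only the sources of that set. So Lemma \ref{lem:hybrid} applies.

Since $\sqrt M/\nu<2$, for large $k$ some set $\mathcal{B}$ of size $\nu$ has $\frac1k\sum_j\E|\Delta_{\mathcal{B}}[j]|\le3$. Describing each $\Delta_{\mathcal{B}}[j]$ by its sign and magnitude, and using concavity, we get
\begin{align}
H(\mathbf{T}_{\mathcal{B}}|\Theta)=H(\mathbf{T}_{\mathcal{B}}|\Theta,\mathbf{T}'_{\mathcal{B}})\le\sum_{j=1}^kH(\Delta_{\mathcal{B}}[j])\le k\log(8e).
\end{align}
Every value of $T_{\mathcal{B}}[j]$ has probability at most $1/\sqrt\nu$. Therefore
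\begin{align}\label{eq:glow}
I(\bS_{\mathcal{B}};\Theta)\ge k\left(\tfrac12\log\nu-\log(8e)\right)=k\left(\tfrac14\log M-O(1)\right).
\end{align}

For an upper bound, condition on the sources outside $\mathcal{B}$ and on $\tilde G^n$, which are independent of $\bS_{\mathcal{B}}$. Given also the past, the outputs of the other sets are known signals plus independent noise. The signal $\sum_{m\in\mathcal{B}}X_m$ has average power at most $\nu^2P$. Hence
\begin{align}
I(\bS_{\mathcal{B}};\Theta)\le\sum_{t=1}^n\left(h(Y_{\mathcal{B}}[t])-h(G_{\mathcal{B}}[t])\right)\le\frac n2\log\left(1+\frac{\nu^2P}{\sigma^2}\right)=n\left(\tfrac54\log M+O(1)\right),
\end{align}
where $h$ is differential entropy. Comparing this with \eqref{eq:glow} gives $k/n\le5+o(1)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{prop:ind}, part 2]
We work with \eqref{eq:det} and take $M$ large. Let $\nu=p^d$ be the largest power of $p$ not exceeding $M/10^6$. Form $g=\lfloor M/\nu\rfloor\ge10^6$ disjoint groups of $\nu$ sensors, and identify each group with $\F_p^d$.

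For $a\in\F_p^d$, split every group into the $p$ possibly empty sets $\{v:\langle a,v\rangle=c\}$, $c\in\F_p$, and put the leftover sensors in one more set. Let $\Theta_a$ consist of $W^n$ and, for each of these sets $\mathcal{B}$, the sequence $W_{\mathcal{B}}^n$ with $W_{\mathcal{B}}[t]=\bigoplus_{m\in\mathcal{B}}X_m[t]$. By \eqref{eq:det}, fixing $\Theta_a$ imposes a separate condition on the sources of each set. Hence the sets are conditionally independent, and the conditional law of the sources in $\mathcal{B}$ depends only on $(W^n,W_{\mathcal{B}}^n)$.

Apply Lemma \ref{lem:hybrid} for each $a$, and average over $a$ and $j$. Since $\sqrt M/g\le\sqrt{(g+1)\nu}/g<\sqrt\nu/512$, for large $k$ there is a group whose sets $\mathcal{B}_{a,c}$ satisfy
\begin{align}\label{eq:small}
\frac1{k\nu}\sum_{j,a}\sum_c\E|\Delta_{\mathcal{B}_{a,c}}[j]|\le\frac{\sqrt\nu}{512}.
\end{align}
Fix this group, and let $\omega$ be a primitive complex $p$th root of unity. The Fourier transform of its sources in position $j$ is
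\begin{align}
\sum_vS_v[j]\,\omega^{\langle a,v\rangle}=\sum_c\omega^c\,T_{\mathcal{B}_{a,c}}[j].
\end{align}
Estimate it by replacing each $T_{\mathcal{B}_{a,c}}[j]$ with its copy, and call the error $\varepsilon_a[j]$.

Let $\overline{\E}$ denote expectation averaged over $j$ and $a$. By \eqref{eq:small}, $\overline{\E}|\varepsilon|\le\sqrt\nu/512$. The error is a difference of two variables with the same law, each with fourth central absolute moment at most $3(\nu/4)^2$. Thus $\overline{\E}|\varepsilon|^4\le3\nu^2$, and H\"older's inequality gives
\begin{align}
\overline{\E}|\varepsilon|^2\le\left(\overline{\E}|\varepsilon|\right)^{2/3}\left(\overline{\E}|\varepsilon|^4\right)^{1/3}\le\frac{3^{1/3}\nu}{64}.
\end{align}
By Parseval's identity, the inverse transform estimates the $k\nu$ bits of the group with average squared error at most $3^{1/3}/64$. Rounding to the nearer of $0$ and $1$ gives an average bit error probability of at most $3^{1/3}/16<0.1$. By Fano's inequality, these estimates carry at least $k\nu(1-h_2(0.1))\ge k\nu/2$ bits of information about the sources.

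The estimates are produced from $W^n$, the sequences $W_{\mathcal{B}_{a,c}}^n$, and independent randomness. The indicator of $\mathcal{B}_{a,c}$ is the polynomial $1-(\langle a,v\rangle-c)^{p-1}$ in $v$. So all the symbols $W_{\mathcal{B}_{a,c}}[t]$ are determined by the sums $\bigoplus_v\mu(v)X_v[t]$, where $\mu$ ranges over the at most $(d+1)^{p-1}$ monomials of degree below $p$. We conclude that
\begin{align}
\frac{k\nu}{2}\le n\left(1+(d+1)^{p-1}\right)\log p.
\end{align}
Since $\nu>M/(10^6p)$ and $d\le\log M$, the claim follows.
\end{IEEEproof}

\end{document}
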